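\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gcu}{\mathrm{Gibbs}^{cu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of statistical stability]{A short proof of statistical
stability for mostly expanding diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

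\begin{abstract}
Andersson and V\'asquez proved that the number of physical measures of a mostly
expanding $C^r$ diffeomorphism, $r>1$, is upper semicontinuous, and that these
measures move continuously as long as their number does not change. In
particular, transitive mostly expanding diffeomorphisms are statistically stable.

We give a short proof of these results. Its main step bounds the mass that a
physical measure of a perturbation gives to an open set by the volume of the
local stable saturation of that set under the unperturbed map. Granted the known
existence theory, the argument needs only hyperbolic times, a covering by discs,
and absolute continuity of the stable foliation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the effect of small perturbations on the physical measures of
a partially hyperbolic diffeomorphism $f$ of a closed manifold $M$, with splitting
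$TM=E^s\oplus E^c\oplus E^u$. A probability $\mu$ is called \emph{physical} when
its basin
\[
B(\mu)=\Big\{x\in M:\ \frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}\to\mu\Big\}
\]
has positive volume. We denote volume by $m$, and give spaces of measures the
weak* topology.

A real number $r>1$ is fixed throughout, and all diffeomorphisms are $C^r$. A
\emph{Gibbs $u$-state} is an invariant probability with absolutely continuous
conditional measures on strong unstable leaves. One calls $f$ \emph{mostly
expanding} if its central Lyapunov exponents are positive almost everywhere for
each Gibbs $u$-state. Our starting point is the existence theory for these maps,
which builds on \cite{ABV,ADLP}.

\begin{theorem}[{\cite[Theorems B and C, Lemma 4.5]{AV18}}]\label{existence}
The mostly expanding diffeomorphisms form a $C^r$ open set. Each of them has
finitely many physical measures. Their basins cover $m$-almost all of $M$, and
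each basin agrees with an open set up to a set of zero volume.
\end{theorem}

In \cite{AV20}, Andersson and V\'asquez went on to describe how these measures
depend on the map. The next three theorems are theirs. Only the proofs are new.

\begin{maintheorem}\label{thmA}
Let $f$ be mostly expanding and transitive. Then each $g$ in some $C^r$
neighborhood of $f$ has exactly one physical measure $\mu_g$, and
$g\mapsto\mu_g$ is continuous on that neighborhood.
\end{maintheorem}

Without transitivity the picture is the one found in \cite{An,DVY} for mostly
contracting diffeomorphisms.

\begin{maintheorem}\label{thmB}
On the $C^r$ open set of mostly expanding diffeomorphisms, the number of physical
measures is upper semicontinuous. On any subset where this number is constant,
the set of physical measures varies continuously in the Hausdorff topology.
\end{maintheorem}

A weaker form of stability holds even where the number drops.

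\begin{maintheorem}\label{thmC}
Let $f$ be mostly expanding, and let $\bV$ be a neighborhood of the convex hull
of its physical measures. Then $\bV$ contains all physical measures of every $g$
sufficiently $C^r$ close to $f$.
\end{maintheorem}

We also recover the remaining main theorem of \cite{AV20}, the upper
semicontinuity of the set of Gibbs $cu$-states (Theorem~\ref{thmD} below).

Two routes to these results are known. The one in \cite{AV20}, which follows
\cite{V}, shows that the absolute continuity of conditional measures on Pesin
unstable manifolds survives in the limit. It requires Pesin blocks of uniformly
large measure, unstable manifolds that depend continuously on the point and the
map, uniform bounds on conditional densities, and a new characterization of Gibbs
$cu$-states. The second route is due to Yang \cite{Y}, and was extended by Mi and
Cao \cite{MC}. It identifies limit measures through semicontinuity of entropy and
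the Ledrappier--Young theorem \cite{LY}. It then counts physical measures by
means of periodic orbits obtained from Liao's shadowing lemma. The general entropy
theorems of \cite{GYYZ,LTTY} can also be combined with \cite{LY} to identify the
limits. The entropy route gives more than \cite{AV20}, notably stability in the
$C^1$ topology, and we do not recover that improvement.

Our argument involves no Pesin unstable manifolds, no disintegration, no entropy
and no periodic orbits. The point is that the conditional measures of a limit
$\mu$ need never be examined. The complement of the basins of $f$ is a union of
stable leaves and has zero volume. If $\mu$ gives no mass to this set, then by
invariance $\mu$ is a convex combination of physical measures. So it is enough to
compare the perturbed measures with volume \emph{on sets saturated by the stable
foliation of $f$}. For $A\subset M$ put
\[
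A^s=\bigcup_{x\in A}W^s_1(f,x),
\]
where $W^s_t(f,x)$ is the open ball of radius $t$ about $x$ in its stable leaf.
This set is open if $A$ is.

\begin{mainlemma}\label{main}
Let $f$ be mostly expanding, let $\mu$ be a Gibbs $u$-state of $f$, and let
$\epsilon>0$. There are constants $K,\rho>0$, a $C^r$ neighborhood $\cU$ of $f$
and a neighborhood $\bU$ of $\mu$ with the following property. If $g\in\cU$ and
$\nu\in\bU$ is a physical measure of $g$, then
\begin{enumerate}
\item[(i)] $\nu(A)\le\epsilon+K\,m(A^s)$ for every open set $A\subset M$;
\item[(ii)] some compact set $Y$ with $\nu(Y)\ge1-\epsilon$ lies at distance at
least $\rho$ from the support of every other physical measure of $g$.
\end{enumerate}
\end{mainlemma}

The right-hand side of (i) does not depend on $g$, and the left-hand side is
lower semicontinuous in $\nu$. The inequality therefore passes to the limit at
once.

The tools behind Lemma~\ref{main} are not new. Hyperbolic times come from
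\cite{Al}, and the backward contraction, distortion and covering arguments are
those of \cite{ABV}. We prove what we need of them, because the constants must be
uniform in $g$. That hyperbolic times have frequency close to one is the central
observation of \cite{AV20}. We obtain it from the counting argument behind the
maximal ergodic inequality. Avila and Bochi \cite{AB} used that inequality for a
similar purpose, and \cite{AV20} points to this as a possible shortcut; see also
\cite{CM} for a related construction with cones. Splitting a measure into a part
of bounded density and a part of small mass goes back at least to \cite{AA}, and
appears in \cite{V,AV20}. Part (ii) is a Hopf argument, close to the one in
\cite[Section 5]{AV20}. What we add is inequality (i) and its use with
Theorem~\ref{existence}, which together replace the study of Gibbs $cu$-states.

The proof runs as follows.
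\begin{enumerate}
\item Along orbits in $B(\nu)$, all but a proportion $\epsilon$ of the times are
hyperbolic. At these times a small disc grows to a uniform size with bounded
distortion (Section~\ref{sec:estimates}).
\item Covering by these large discs gives (i), and sliding them along stable
leaves gives (ii) (Section~\ref{sec:lemma}).
\item By (i), limits of physical measures lie in the convex hull of those of $f$.
By (ii), distinct physical measures have mutually singular limits. All the
theorems follow (Section~\ref{sec:theorems}).
\end{enumerate}

\section{Background}\label{sec:background}

\subsection{Partial hyperbolicity and cones}

Partial hyperbolicity means that the splitting $E^s\oplus E^c\oplus E^u$ is
$Df$-invariant and dominated, with $E^s$ uniformly contracted and $E^u$ uniformly
expanded. We write $E^{cu}=E^c\oplus E^u$. The central exponents at $x$ are
positive when $\liminf_n\frac1n\log\|(Df^n|E^c_x)^{-1}\|^{-1}>0$.

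Fix a mostly expanding $f$. The choice of Riemannian metric does not affect
Theorems \ref{thmA}--\ref{thmD}, so we work with an adapted one \cite{G}, for
which $\|Df|E^s_x\|\,\|(Df|E^{cu}_x)^{-1}\|<1$ at every $x$. Consider the cones
\[
\cC^a_x=\{v^s+v^{cu}\in E^s_x\oplus E^{cu}_x:\ \|v^s\|\le a\|v^{cu}\|\},
\qquad \cC=\cC^1 .
\]
They always refer to the splitting of $f$. Let $\alpha=\min\{1,r-1\}$. Fix a
$C^r$ neighborhood $\cU_0$ of $f$, made of mostly expanding maps $g$, so small that
\begin{itemize}
\item $Dg(\cC_x)\subset\cC_{g(x)}$ for all $x$;
\item vectors in the stable bundle of $g$ satisfy $\|v^{cu}\|\le\frac18\|v^s\|$;
\item $Dg$, $Dg^{-1}$ and the $\alpha$-H\"older constant of $Dg$ are uniformly
bounded.
\end{itemize}

A \emph{$cu$-manifold} is a connected embedded $C^1$ submanifold $N$, without
boundary and of dimension $\dim E^{cu}$, whose tangent spaces lie in $\cC$. Maps
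in $\cU_0$ send $cu$-manifolds to $cu$-manifolds. We write $m_N$ for the induced
volume, and $N(y,t)$ for the closed ball of radius $t$ about $y$ in the intrinsic
distance of $N$.

\subsection{Gibbs states and physical measures}

We need one classical fact about Gibbs $u$-states. Its only role is to ensure
that limits of physical measures have positive central exponents.

\begin{prop}[{\cite[Theorem 11.16, Remark 11.15]{BDV}}]\label{ugibbs}
Physical measures of a partially hyperbolic diffeomorphism are Gibbs $u$-states.
If $f_n\to f$ in $C^r$ and $\mu_n$ is a Gibbs $u$-state of $f_n$, then every
accumulation point of $(\mu_n)$ is a Gibbs $u$-state of $f$.
\end{prop}

A \emph{Gibbs $cu$-state} is an invariant probability with positive central
exponents and absolutely continuous conditional measures on Pesin unstable
manifolds. Let $\Gcu(g)$ be the set of these. The following description is used
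only to translate Theorem~\ref{thmC} into Theorem~\ref{thmD}.

\begin{prop}[{\cite[Lemma 4.4]{AV18}, \cite[Section 2]{V}}]\label{cugibbs}
If $g$ is mostly expanding, then $\Gcu(g)$ is the convex hull of the physical
measures of $g$.
\end{prop}

\begin{maintheorem}\label{thmD}
The map $g\mapsto\Gcu(g)$ is upper semicontinuous on the $C^r$ open set of mostly
expanding diffeomorphisms.
\end{maintheorem}

\subsection{Absolute continuity}

The stable foliation is absolutely continuous with bounded Jacobians; see
\cite{BP}, \cite[Chapter 7]{P} and \cite{BW}. We use this in the following form.

\begin{prop}\label{ac}
Let $g$ be partially hyperbolic and let $\theta>0$. For every small enough $R>0$
there is $C\ge1$ such that the following holds. Let $\Delta$ be a $C^1$ disc of
dimension $\dim E^{cu}$ and diameter at most $R$. Assume that it makes an angle at
least $\theta$ with the stable bundle of $g$, and meets each $W^s_{2R}(g,x)$ at
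most once. Then, for every Borel set $A\subset\Delta$,
\[
C^{-1}m_\Delta(A)\le m\Big(\bigcup_{x\in A}W^s_R(g,x)\Big)\le C\,m_\Delta(A).
\]
\end{prop}

In particular, if $g\in\cU_0$, the stable leaves of $g$ through a null subset of a
$cu$-manifold form a set of zero volume. This is all we use for $g\ne f$, so no
uniformity of $C$ in $g$ is needed.

\begin{lemma}\label{discs}
Given $\delta>0$, there are $0<\rho<\delta/2$ and $K_1>0$ such that, whenever $N$
is a $cu$-manifold and $N(y,\delta)$ is compact,
\begin{enumerate}
\item[(a)] $m_N\big(A\cap N(y,2\rho)\big)\le K_1\,m(A^s)\,m_N\big(N(y,\rho)\big)$
for every open $A\subset M$;
\item[(b)] for $g\in\cU_0$, the stable leaf of $g$ through any point of the ball
$B_\rho(y)\subset M$ meets $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use exponential coordinates $E^{cu}_y\oplus E^s_y$ at $y$. In a ball of uniform
radius, the tangent spaces of $N$ have slope at most $2$ over $E^{cu}_y$, and
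those of the stable leaves of any $g\in\cU_0$ have slope at most $1/4$ over
$E^s_y$. Since $N(y,\delta)$ is compact, short radial segments of $E^{cu}_y$ lift
to $N$. Thus $N$ contains the graph $\Delta\ni y$ of a $2$-Lipschitz $C^1$ map,
defined on a ball about the origin whose radius $t$ depends only on $\delta$.
Likewise, the stable leaves through points near $y$ contain $\frac14$-Lipschitz
graphs of uniform size. Take $t$ small enough for Proposition~\ref{ac} to apply to
$f$ and $\Delta$, with $R\le1$.

Now take $\rho$ small compared with $t$. The stable graphs through $B_\rho(y)$
meet $\Delta$ by the contraction principle, which is (b). Also
$N(y,2\rho)\subset\Delta$, so $m_N(A\cap N(y,2\rho))\le C\,m(A^s)$. Finally,
$N(y,\rho)$ contains the part of $\Delta$ above a ball of radius comparable to
$\rho$, so its volume is bounded below. This gives (a).
\end{proof}

\section{Uniform estimates at hyperbolic times}\label{sec:estimates}

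In this section and the next, $f$, $\mu$ and $\epsilon$ are as in
Lemma~\ref{main}.

\subsection{Abundance of hyperbolic times}

We first record the failure of expansion in one continuous function of small
integral.

\begin{lemma}\label{psi}
There are $\ell\ge1$, $0<\sigma<1$, $\delta>0$, a neighborhood $\cU\subset\cU_0$
of $f$, and a continuous $\psi:M\to[0,\infty)$ with $\int\psi\,d\mu<\epsilon$,
such that for all $g\in\cU$
\begin{equation}\label{expansion}
\|Dg^\ell v\|\ge\sigma^{\psi(x)-2}\|v\|
\quad\text{if } v\in\cC_z \text{ and } \dist(g^\ell(x),g^\ell(z))\le2\delta .
\end{equation}
Moreover, $Dg^\ell$ at least halves the Grassmannian distance between any two
subspaces of dimension $\dim E^{cu}$ contained in the same cone $\cC^2_x$.
\end{lemma}

\begin{proof}
The functions
\[
a_\ell(x)=\frac1\ell\log\min\{\|Df^\ell v\|:\ v\in\cC_x,\ \|v\|=1\}
\]
are continuous and uniformly bounded. A unit vector of $\cC$ has a component of
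definite size in $E^c$ or in $E^u$, and the projections onto these bundles are
bounded and commute with $Df$. Hence $\lambda=\liminf_\ell a_\ell$ is positive
$\mu$-almost everywhere. Choose $\gamma>0$ with $\mu\{\lambda<3\gamma\}<\epsilon/3$.
By Fatou's lemma,
\[
\limsup_{\ell\to\infty}\int(3-a_\ell/\gamma)^+\,d\mu
\le\int(3-\lambda/\gamma)^+\,d\mu\le3\,\mu\{\lambda<3\gamma\}<\epsilon .
\]
Fix a large $\ell$, and put $\psi=(3-a_\ell/\gamma)^+$ and
$\sigma=e^{-\gamma\ell}$. Then $\int\psi\,d\mu<\epsilon$, and
$\|Df^\ell v\|\ge\sigma^{\psi(x)-3}\|v\|$ for $v\in\cC_x$. Giving up one factor
$\sigma$, uniform continuity yields \eqref{expansion} for small $\delta$ and $\cU$.

The subspaces in the last assertion are graphs of linear maps
$L:E^{cu}_x\to E^s_x$ with $\|L\|\le2$, and their distance is uniformly
comparable to $\|L-L'\|$. The map $Df^\ell$ acts by
$L\mapsto Df^\ell\circ L\circ Df^{-\ell}$. By domination it contracts distances by
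a factor $1/3$ if $\ell$ was taken large enough. The factor is then at most $1/2$
for $g$ near $f$.
\end{proof}

We also take $\delta$ so small that $2\delta$ is less than the injectivity radius,
and parallel transport along geodesics of length at most $2\delta$ carries $\cC$
into $\cC^2$.

Given $g\in\cU$, we call $k\ge0$ a \emph{hyperbolic time} for $x$ if
\begin{equation}\label{hyptime}
\sum_{j=1}^{i}\psi\big(g^{k-j\ell}(x)\big)\le i\qquad\text{for all }1\le i\le k/\ell .
\end{equation}
For fixed $k$ this is a closed condition on $x$.

\begin{lemma}\label{count}
If $\nu$ is a physical measure of $g$ and $x\in B(\nu)$, then the times that are
not hyperbolic for $x$ have upper density at most $\int\psi\,d\nu$.
\end{lemma}

\begin{proof}
Let $b(k)$ be the number of non-hyperbolic times among the nonnegative integers
$k,k-\ell,k-2\ell,\dots$, and let
$S(k)=\sum_{1\le j\le k/\ell}\psi(g^{k-j\ell}(x))$. We show by induction that
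$b(k)\le S(k)$. Both vanish for $k<\ell$. If $k\ge\ell$ is hyperbolic, then
$b(k)=b(k-\ell)\le S(k-\ell)\le S(k)$. If it is not, then \eqref{hyptime} fails
for some $i$, and
\[
b(k)\le b(k-i\ell)+i\le S(k-i\ell)+i<S(k).
\]
Summing over $n-\ell\le k<n$, we find at most $\sum_{j<n}\psi(g^j(x))$
non-hyperbolic times below $n$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Discs of uniform size and bounded distortion}

\begin{lemma}\label{distortion}
There is $K_2\ge1$ with the following property. Let $g\in\cU$, let $D$ be a
$cu$-manifold, and let $X\subset D$ be compact. Then there is $k_0$ such that, if
$k\ge k_0$ is a hyperbolic time for $x\in X$, and $N=g^k(D)$, $y=g^k(x)$, then
\begin{enumerate}
\item[(a)] $N(y,\delta)$ is compact;
\item[(b)] on $N(y,\delta)$, the density of $g^k_*m_D$ with respect to $m_N$
varies by a factor of at most $K_2$.
\end{enumerate}
\end{lemma}

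\begin{proof}
Below, $C$ stands for constants independent of $g$, $D$, $X$, $x$ and $k$. Let
$q=\lfloor k/\ell\rfloor$ and $z\in N(y,\delta)$. Join $y$ to $z$ by a curve $c_0$
in $N$ of length $|c_0|\le2\delta$. For $0\le i\le q$, let $y_i$, $z_i$, $c_i$,
$N_i$ be the images of $y$, $z$, $c_0$, $N$ under $g^{-i\ell}$. Each $N_i$ is a
forward iterate of $D$, hence a $cu$-manifold.

If $|c_{j-1}|\le2\delta$, then \eqref{expansion} gives
$|c_j|\le\sigma^{2-\psi(y_j)}|c_{j-1}|$. By induction and \eqref{hyptime},
\begin{equation}\label{contraction}
|c_i|\le2\delta\,\sigma^{2i-\psi(y_1)-\dots-\psi(y_i)}\le2\delta\,\sigma^i,
\qquad 0\le i\le q .
\end{equation}
So $g^{-k}(N(y,\delta))$ is a closed subset of $D(x,C\sigma^q)$. For large $k$
this last ball is compact for every $x\in X$. This proves (a).

Let $\theta_i$ be the distance between $T_{y_i}N_i$ and the parallel transport of
$T_{z_i}N_i$ to $y_i$. Both subspaces lie in $\cC^2_{y_i}$. Up to parallel
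transport, the derivatives of $g^\ell$ at $y_i$ and $z_i$ differ by at most
$C\sigma^{\alpha i}$, by \eqref{contraction}. The last assertion of
Lemma~\ref{psi} then gives
\[
\theta_{i-1}\le\tfrac12\theta_i+C\sigma^{\alpha i},\qquad 1\le i\le q .
\]
Since $\theta_q$ is bounded by the diameter of the Grassmannian, summing these
inequalities yields $\sum_{i=0}^q\theta_i\le C$. Consequently
\[
\sum_{i=1}^q\left|\log
\frac{|\det(Dg^\ell|T_{y_i}N_i)|}{|\det(Dg^\ell|T_{z_i}N_i)|}\right|
\le C\sum_{i=1}^q(\theta_i+\sigma^{\alpha i})\le C .
\]
The remaining $k-q\ell<\ell$ iterates change the ratio of Jacobians by a bounded
factor. The density in (b) is the reciprocal of the Jacobian of $g^k|D$, so (b)
follows.
\end{proof}

\section{Proof of Lemma~\ref{main}}\label{sec:lemma}

Take $\psi$, $\delta$, $\cU$ and $K_2$ from Section~\ref{sec:estimates}, and then
$\rho$ and $K_1$ from Lemma~\ref{discs}. Put $K=2K_1K_2$ and
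$\bU=\{\nu:\int\psi\,d\nu<\epsilon\}$. Let $g\in\cU$, and let $\nu\in\bU$ be a
physical measure of $g$.

By Theorem~\ref{existence}, $B(\nu)$ contains almost every point of some nonempty
open set. Foliate a small box in that set by parallel discs tangent to $\cC$.
Fubini's theorem gives a $cu$-manifold $D$ of finite volume with
$m_D(D\setminus B(\nu))=0$. Fix a compact set $X\subset D\cap B(\nu)$ with
$m_D(X)\ge m_D(D)/2$, and let $k_0$ be given by Lemma~\ref{distortion}. By
Lemma~\ref{count}, the non-hyperbolic times of each $x\in X$ have upper density
less than $\epsilon$.

\subsection{Comparison with volume}

Let $A$ be open, and let $H_k$ be the compact set of points of $X$ for which $k$
is a hyperbolic time. Fix $k\ge k_0$, and write $N=g^k(D)$ and $\eta=g^k_*m_D$.
Choose a maximal family of points $p_i\in g^k(H_k)$ whose balls $N(p_i,\rho)$ are
pairwise disjoint. It is finite by compactness, and by maximality the balls
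$N(p_i,2\rho)$ cover $g^k(H_k)$. Lemmas \ref{discs}(a) and \ref{distortion} give
\[
\eta\big(A\cap N(p_i,2\rho)\big)\le K_1K_2\,m(A^s)\,\eta\big(N(p_i,\rho)\big).
\]
The total mass of $\eta$ is $m_D(D)\le2m_D(X)$, so summing over $i$ we get
\begin{equation}\label{onetime}
m_D\big(H_k\cap g^{-k}(A)\big)\le K\,m(A^s)\,m_D(X),\qquad k\ge k_0 .
\end{equation}
On the other hand, $A$ is open and $X\subset B(\nu)$, so each $x\in X$ satisfies
\[
\nu(A)\le\liminf_{n\to\infty}\frac1n\sum_{k<n}\one_A(g^k(x))
\le\epsilon+\liminf_{n\to\infty}\frac1n\sum_{k<n}\one_{H_k\cap g^{-k}(A)}(x).
\]
Average over $X$ with respect to $m_D$, and apply Fatou's lemma and
\eqref{onetime}. The result is (i).

\subsection{Separation from the other physical measures}

Fix $x\in X$. Let $Y$ be the closure of the set of points $g^k(x)$, where
$k\ge k_0$ is a hyperbolic time for $x$. The orbit of $x$ visits the closed set
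$Y$ with lower frequency at least $1-\epsilon$, so $\nu(Y)\ge1-\epsilon$.

For each such $k$, Lemmas \ref{distortion}(a) and \ref{discs}(b) show that
$B_\rho(g^k(x))$ is covered by stable leaves of $g$ that meet $g^k(D)$. Almost
every point of $g^k(D)$ lies in $B(\nu)$, and $B(\nu)$ is a union of stable
leaves. By absolute continuity, almost every point of $B_\rho(g^k(x))$ lies in
$B(\nu)$. The same is then true of the union of these countably many balls, which
is $V=\{z:\dist(z,Y)<\rho\}$.

Suppose that $\nu'$ is a physical measure of $g$ with $\nu'(V)>0$. Every orbit in
$B(\nu')$ enters the open set $V$, so $m(B(\nu')\cap V)>0$. Hence $B(\nu')$ meets
$B(\nu)$, and $\nu'=\nu$. This proves (ii). \qed

\section{Proofs of the main theorems}\label{sec:theorems}

Let $f$ be mostly expanding, with physical measures $\mu_1,\dots,\mu_s$, and let
$f_n\to f$ in $C^r$. Suppose that physical measures $\nu_n$ of $f_n$ converge to
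some $\mu$. By Proposition~\ref{ugibbs}, $\mu$ is a Gibbs $u$-state of $f$. So,
for each $\epsilon>0$, Lemma~\ref{main} applies to $(f_n,\nu_n)$ for all large
$n$, with $K$ and $\rho$ independent of $n$.

\subsection{Proof of Theorem~\ref{thmC}}

By compactness of the space of probabilities, it suffices to show that every such
$\mu$ is a convex combination of the $\mu_j$. Fix $\epsilon>0$. Part (i) of
Lemma~\ref{main} gives
\[
\mu(A)\le\liminf_{n\to\infty}\nu_n(A)\le\epsilon+K\,m(A^s)
\qquad\text{for all open }A .
\]
Let $Z$ be a compact subset of $E=M\setminus\bigcup_jB(\mu_j)$, and let $A_t$ be
its open $t$-neighborhood. Stable leaves are uniformly contracted and $Z$ is
compact. Hence any point of $\bigcap_{t>0}A_t^s$ is forward asymptotic under $f$
to a point of $Z$, and so belongs to $E$. Since $m(E)=0$ by
Theorem~\ref{existence}, we have $m(A_t^s)\to0$ as $t\to0$. Thus
$\mu(Z)\le\epsilon$. As $Z$ and $\epsilon$ are arbitrary, $\mu(E)=0$.

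By invariance of $\mu$ and bounded convergence, every continuous $\varphi$
satisfies
\[
\int\varphi\,d\mu=\lim_{n\to\infty}\int\frac1n\sum_{k<n}\varphi\circ f^k\,d\mu
=\sum_{j=1}^s\mu(B(\mu_j))\int\varphi\,d\mu_j .
\]
That is, $\mu=\sum_j\mu(B(\mu_j))\,\mu_j$. \qed

\subsection{Proof of Theorem~\ref{thmB}}

Let $\nu_n'\ne\nu_n$ be further physical measures of $f_n$, converging to $\mu'$.
We claim that $\mu(\supp\mu')=0$. Fix $\epsilon>0$, let $Y_n$ be given by part
(ii) of Lemma~\ref{main}, and put $u_n=(1-\dist(\cdot,Y_n)/\rho)^+$. Then
\[
\int u_n\,d\nu_n\ge1-\epsilon\qquad\text{and}\qquad\int u_n\,d\nu_n'=0 .
\]
The $u_n$ are uniformly Lipschitz, so a subsequence converges uniformly to a
continuous $u:M\to[0,1]$. It satisfies $\int u\,d\mu\ge1-\epsilon$ and vanishes on
$\supp\mu'$. Hence $\mu(\supp\mu')\le\epsilon$, and the claim follows.

Now suppose that each $f_n$ has $p$ distinct physical measures
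$\nu_n^1,\dots,\nu_n^p$. After passing to a subsequence, each $\nu_n^i$ converges.
By Theorem~\ref{thmC}, its limit is a combination with positive weights of the
measures $\mu_j$, $j\in J_i$, for some nonempty set $J_i\subset\{1,\dots,s\}$. By
the claim, the sets $J_i$ are pairwise disjoint. So $p\le s$, which is upper
semicontinuity at $f$.

If $p=s$, each $J_i$ is a singleton, and the limits are $\mu_1,\dots,\mu_s$ in
some order. This applies to every subsequence of $(f_n)$, so the set of physical
measures of $f_n$ converges to that of $f$. Since $f$ was an arbitrary mostly
expanding map, the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thmA}}

By Theorem~\ref{existence}, each basin $B(\mu_j)$ contains almost every point of a
nonempty open set $V_j$. Given $i$ and $j$, transitivity provides $k$ such that the
open set $f^k(V_i)\cap V_j$ is nonempty. Almost every point of it lies in both
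$B(\mu_i)$ and $B(\mu_j)$, so $i=j$. Thus $s=1$. Every $g$ near $f$ has at least
one physical measure by Theorem~\ref{existence}, and at most one by
Theorem~\ref{thmB}. Continuity is the second assertion of Theorem~\ref{thmB}. \qed

\subsection{Proof of Theorem~\ref{thmD}}

By Proposition~\ref{cugibbs}, $\Gcu(f)$ is compact and convex, so each of its
neighborhoods contains a convex neighborhood $\bV$. For $g$ near $f$,
Theorem~\ref{thmC} places the physical measures of $g$ in $\bV$. Their convex
hull, which is $\Gcu(g)$, then lies in $\bV$ as well. \qed

\end{document}
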